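\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\midp}{\operatorname{mid}}

\begin{document}
\title{Complete Classification of Flocks for Quasi-Morse Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the flocks of continuum swarming models with Quasi-Morse interaction. Carrillo, Huang and Martin found the parameters for which a radial, compactly supported flock exists in two and three dimensions, and proved uniqueness among such profiles in three dimensions. We determine all stationary probability densities, in every dimension and for all parameters, with no assumption on symmetry, regularity or support. When one exists, it is explicit and unique up to translation. In the biologically relevant regime it is also the only local or global minimizer of the interaction energy, and it is asymptotically stable for the aggregation equation under compactly supported perturbations. The main tool is an inequality for continuous Steiner symmetrization, proved by a mirror coupling of Brownian motions.
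\end{abstract}

\section{Introduction}

Animal groups often travel while keeping a fixed shape. A standard explanation is that individuals repel each other when close and attract each other when far apart, through a radial potential $W(x)=U(|x|)$. For self-propelled individuals this leads to the system \cite{DCBC}
\begin{equation}\label{eq:particles}
\dot x_i=v_i,\qquad
\dot v_i=(\alpha-\beta|v_i|^2)v_i-\frac1N\sum_{j\ne i}\nabla W(x_i-x_j),
\end{equation}
with $x_i,v_i\in\R^n$. In a flock all individuals share one velocity, of length $\sqrt{\alpha/\beta}$, and the interaction forces cancel. For large $N$, the shapes of flocks are therefore described by the stationary states of the aggregation equation
\begin{equation}\label{eq:aggr}
\partial_t\rho=\operatorname{div}(\rho\,\nabla W\star\rho),
\end{equation}
which dissipates the energy $E[\rho]=\frac12\iint W(x-y)\,d\rho(x)\,d\rho(y)$. We study these states in the following generality.

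\begin{definition}[Flock density]
Let $\nabla W\in L^1(\R^n)$. A \emph{flock density} is a function $\rho\in L^1(\R^n)$ with $\rho\ge0$ and $\int\rho=1$ such that
\begin{equation}\label{eq:steady}
\nabla W\star\rho=0\qquad\text{a.e. on }\{\rho>0\}.
\end{equation}
\end{definition}

The \emph{flock profiles} of \cite{CHM} are the flock densities that are radial, whose support is a ball, that are continuous on this ball, and for which $W\star\rho$ is constant there. A general flock density could be unbounded, and it could consist of infinitely many pieces with a different value of $W\star\rho$ on each.

Explicit equilibria for the one-dimensional Morse potential were computed by Bernoff and Topaz \cite{BT}. Carrillo, Martin and Panferov \cite{CMP} introduced the Quasi-Morse potentials in order to have similar formulas in higher dimensions. The work closest to ours is that of Carrillo, Huang and Martin \cite{CHM}. In the biologically relevant regime and for $n=2,3$, they proved that flock profiles exist exactly when a certain parameter $A$ is positive. They proved uniqueness of the profile for $n=3$. They left open uniqueness for $n=2$ and stability for the continuum equations.

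Global minimizers of $E$ are known to exist for large classes of potentials \cite{CCP,SST}, and local minimizers with Newtonian repulsion are related to obstacle problems \cite{CDM}. Uniqueness and symmetry are usually derived from convexity of $E$ along linear interpolations \cite{Lopes,CS}, or from a version of it on bounded sets \cite{Shu}. Convexity fails here, because $\widehat W$ changes sign whenever a flock exists. For Newtonian repulsion, symmetry or uniqueness of equilibria has also been obtained with power-law attraction \cite{FH} and with nearly quadratic attraction \cite{ST}. When repulsion is modelled by nonlinear diffusion, Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} proved that stationary states are radial by means of Brock's continuous Steiner symmetrization \cite{Brock}. We borrow this idea. It cannot be applied directly to $\rho$, since symmetrization increases a nonlocal repulsive energy. We apply it to the attractive part of the potential generated by $\rho$, and control the repulsive part by a new inequality.

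In this paper we show that, in every dimension, a Quasi-Morse potential has at most one flock density up to translation, and we determine when it has one. We know of no earlier result that excludes non-radial flocks for these potentials. Section 2 contains the main theorem and the basic properties of flock densities. Radial symmetry is proved in Section 3, and the radial problem is solved in Section 4. Section 5 treats the remaining parameters, energy minimizers and stability. Two appendices list the standard facts on Bessel functions and Brownian motion that we use.

\section{The Quasi-Morse potential and flock densities in general dimensions}

Let $n\ge1$ and $\nu=\frac n2-1$. For $\kappa>0$, the fundamental solution of $\kappa^2-\Delta$ is
\begin{equation}\label{eq:G}
G_\kappa(x)=(2\pi)^{-n/2}\Big(\frac{\kappa}{|x|}\Big)^{\nu}K_\nu(\kappa|x|)
=\int_0^\infty e^{-\kappa^2t}\,\frac{e^{-|x|^2/4t}}{(4\pi t)^{n/2}}\,dt .
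\end{equation}
It is positive, strictly decreasing in $|x|$, and belongs to $W^{1,1}(\R^n)$. The Quasi-Morse potential with parameters $C,\ell,k>0$ is
\[
W(x)=CG_k(x/\ell)-G_k(x)=\gamma G_m(x)-G_k(x),\qquad m=k/\ell,\quad \gamma=C\ell^{n-2}.
\]
For $n=1$ it is the Morse potential. We write
\[
b=m^2-k^2,\qquad c=\gamma-1 .
\]
The \emph{biologically relevant regime} is $\ell<1$, $C\ell^{n-2}>1$, that is, $b>0$ and $c>0$. We assume this everywhere except in Proposition \ref{prop:all}. The parameter of \cite{CMP,CHM} is
\[
A=\frac{k^2(1-C\ell^n)}{C\ell^n-\ell^2}=\frac{m^2-\gamma k^2}{c}=\frac bc-k^2 ,
\]
and $\widehat W(\xi)=c(|\xi|^2-A)/\big((|\xi|^2+k^2)(|\xi|^2+m^2)\big)$. When $A>0$ we put $a=\sqrt A$ and
\[
z(r)=\frac{J_\nu(ar)}{aJ_{\nu+1}(ar)},\qquad
q_\kappa(r)=\frac{K_\nu(\kappa r)}{\kappa K_{\nu+1}(\kappa r)},\qquad
Q(r)=\frac{m^2q_m(r)-\gamma k^2q_k(r)}{m^2-\gamma k^2}.
\]
Let $j_*$ be the first positive zero of $J_{\nu+1}$. Our main result is the following.

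\begin{theorem}\label{thm:main}
Let $n\ge1$, $\ell<1$ and $C\ell^{n-2}>1$. If $A\le0$, there is no flock density. If $A>0$, equivalently $C\ell^n<1$, then $z(R)=Q(R)$ has exactly one root $R$ in $(0,j_*/a)$, and the flock densities are exactly the translates of
\begin{equation}\label{eq:profile}
\rho_*(x)=\big(\mu_1|x|^{-\nu}J_\nu(a|x|)+\mu_2\big)\one_{\{|x|\le R\}} .
\end{equation}
The constants $\mu_1,\mu_2>0$ are fixed by $\int\rho_*=1$ and
\begin{equation}\label{eq:ratio}
\frac{\mu_2}{\mu_1}=\frac{k^2m^2}{ab}\big(q_k(R)-q_m(R)\big)R^{-\nu}J_{\nu+1}(aR).
\end{equation}
On the closed ball $\{|x|\le R\}$, $\rho_*$ is positive and radially decreasing, and $W\star\rho_*$ is a negative constant.
\end{theorem}

\begin{rem}
The formula \eqref{eq:profile} is the one proposed in \cite{CMP,CHM}. Neither absolute continuity nor finite mass can be dropped from the classification. Two point masses at the distance that minimizes $U$ are in equilibrium, and so is a constant density.
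\end{rem}

To a probability measure $\rho$ we attach the functions
\[
u=G_k\star\rho,\qquad v=\gamma G_m\star\rho,\qquad \psi=u-v=-W\star\rho,\qquad
g=m^2v-k^2u=bu-m^2\psi .
\]
With $L=m^2-\Delta$, they satisfy
\begin{equation}\label{eq:pde}
\Delta\psi=c\rho-g,\qquad L\psi=bu-c\rho,\qquad Lu=bu+\rho .
\end{equation}
We use the following fact \cite[Theorem 1.1]{APR}, which is elementary for $n=1$:
\begin{equation}\label{eq:APR}
\text{if $f,\Delta f\in L^1_{\rm loc}(\R^n)$, then $\Delta f=0$ a.e. on $\{f=0\}\cup\{\nabla f=0\}$.}
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\rho$ be a flock density. Then $\rho$ is bounded, the functions $u,v,\psi$ are $C^1$ and tend to zero at infinity together with their gradients, and
\begin{equation}\label{eq:rho}
c\rho=g\,\one_{\{\nabla\psi=0\}}\quad\text{a.e.}
\end{equation}
Moreover, $\psi>0$ everywhere and $A>0$.
\end{lemma}

\begin{proof}
Identity \eqref{eq:rho} follows from \eqref{eq:steady}, \eqref{eq:pde} and \eqref{eq:APR}. It gives $\rho\le(\gamma m^2/c)\,G_m\star\rho$. We iterate this inequality $i$ times, with $2i>n$. The $i$-fold convolution of $G_m$ is bounded, so $\rho$ is bounded. The statements on $u,v,\psi$ follow because $\rho\in L^1\cap L^\infty$ and $G_\kappa\in W^{1,1}$.

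Suppose that $\psi\le0$ somewhere. Then $\psi$ attains its minimum, and $g=bu-m^2\psi>0$ near each minimum point. Since $-\Delta\psi=g\one_{\{\nabla\psi\ne0\}}$, the function $\psi$ is superharmonic there. The set of minimum points is thus open and closed, and $\psi\equiv0$. This is impossible, as $\widehat W\neq0$ a.e. and $\widehat\rho\neq0$ near the origin.

Finally, $-\Delta u=\rho-k^2u$ equals $Au-m^2\psi/c$ a.e. on $\{\nabla\psi=0\}$, and equals $-k^2u$ a.e. elsewhere. If $A\le0$, then $u$ is subharmonic, positive and vanishes at infinity, which is impossible.
\end{proof}

This proves the non-existence part of Theorem \ref{thm:main}.

\section{Radial symmetry of flock densities}

\begin{theorem}\label{thm:sym}
If $\rho$ is a flock density, then after a translation $u=G_k\star\rho$ is radial and nonincreasing in $|x|$.
\end{theorem}

We first set up the symmetrization. Write $x=(x_1,x')$, and write $x\prec y$ if $x'=y'$ and $x_1<y_1$. In this section, lines and segments are parallel to the first axis. Fix a continuous, strictly increasing function $\chi:\R\to(0,1)$, and abbreviate
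\[
\chi(x,y)=\chi\Big(\frac{x_1+y_1}{2}\Big).
\]

If $\partial_1u(x)>0$, let $\bar x\succ x$ be the first point to the right of $x$ with $u(\bar x)=u(x)$. Consider the finite measure $d\pi=(\partial_1u)_+\,dx$. On each line, almost every $t>0$ is a regular value of $u$, and then $\{u>t\}$ is a finite union of segments $(x,\bar x)$. By the one-dimensional area formula, integrating against $\pi$ amounts to summing over these segments and integrating in $t$ and $x'$. Hence, for Borel functions $H$ bounded and $\varphi\ge0$,
\begin{equation}\label{eq:area}
\int H\,\partial_1u\,dx=\int\big(H(x)-H(\bar x)\big)\,d\pi(x),\qquad
\int\varphi\,u\,dx=\int\!\!\int_{x_1}^{\bar x_1}\varphi(s,x')\,ds\,d\pi(x).
\end{equation}
For bounded Borel $F$ we define
\[
\D[F]=\int\chi(x,\bar x)\big(F(x)-F(\bar x)\big)\,d\pi(x).
\]
This is the rate of change of $\int uF$ when each segment moves to the left with speed $\chi(x,\bar x)$, as in continuous Steiner symmetrization. The functional $\D$ is linear and continuous for the supremum norm, and $\D[u]=0$. By \eqref{eq:pde}, $u=b\,G_m\star u+G_m\star\rho$. Therefore
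\begin{equation}\label{eq:balance}
b\,\D[G_m\star u]+\D[G_m\star\rho]=0 .
\end{equation}
We will show that both terms are nonnegative. For the first one the argument is that of \cite{CHVY}, in infinitesimal form.

\begin{lemma}\label{lem:attr}
We have $\D[G_m\star u]\ge0$. If equality holds, then for some $\lambda\in\R$ the function $u(\cdot,x')$ is even about $\lambda$ and nonincreasing on $(\lambda,\infty)$, for every $x'$.
\end{lemma}

\begin{proof}
Let $\midp(x)=(x_1+\bar x_1)/2$, and for $x'\neq y'$ (or $n=1$) set
\[
N(x,y)=\int_{y_1}^{\bar y_1}\big(G_m(x_1-s,x'-y')-G_m(\bar x_1-s,x'-y')\big)\,ds .
\]
Evaluating the integral with an odd primitive of $G_m(\cdot,x'-y')$ shows that $N(x,y)=-N(y,x)$. The function $t\mapsto\int_{y_1}^{\bar y_1}G_m(t-s,x'-y')\,ds$ is even about $\midp(y)$ and decreases strictly with $|t-\midp(y)|$. Hence $N(x,y)$ has the same sign as $\midp(x)-\midp(y)$. By \eqref{eq:area},
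\[
\int N(x,y)\,d\pi(y)=G_m\star u(x)-G_m\star u(\bar x),\qquad
\int|N(x,y)|\,d\pi(y)\le2\|G_m\star u\|_\infty .
\]
It follows that
\[
\D[G_m\star u]=\frac12\iint\big(\chi(x,\bar x)-\chi(y,\bar y)\big)N(x,y)\,d\pi(x)\,d\pi(y)\ge0 .
\]
Equality forces $\midp$ to be $\pi$-a.e. equal to a constant $\lambda$. Then, for almost all $t$ and $x'$, the set $\{u(\cdot,x')>t\}$ is empty or an interval centred at $\lambda$. The claim follows by continuity.
\end{proof}

The second term of \eqref{eq:balance} is the heart of the matter. For a compact set $S$ and a bounded Borel function $\varphi$ on $S$, let
\[
P_S\varphi(x)=\E_x\big[e^{-m^2\tau}\varphi(B_\tau)\big],
\]
where $B$ is Brownian motion with generator $\Delta$ and $\tau$ is its entry time into $S$. The properties (P1)--(P4) of this operator are listed in Appendix B. We call a function on $S$ \emph{admissible} if it is Borel, takes values in $[0,1]$, is nondecreasing along every line, and is constant on every segment contained in $S$. The next lemma holds for arbitrary compact sets. Its proof uses the mirror coupling of \cite{LR}.

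\begin{lemma}\label{lem:coupling}
Let $S$ be compact and $h=P_S1$. There is an admissible $\theta$ such that $H=P_S\theta$ satisfies
\begin{equation}\label{eq:twopoint}
H(x)-H(y)\le\chi(x,y)\big(h(x)-h(y)\big)\qquad\text{whenever }x\prec y .
\end{equation}
\end{lemma}

\begin{proof}
1. \emph{Construction.} For $x\in S$, let $x^+$ be the right endpoint of the maximal segment in $S$ through $x$, which may be $x$ itself. Put $\theta_0=0$, $H_i=P_S\theta_i$, and
\begin{equation}\label{eq:iter}
\theta_{i+1}(x)=\sup\big\{H_i(w)+\chi(w,x^+)\big(1-h(w)\big)\ :\ w\prec x,\ w\notin S\big\},\qquad x\in S .
\end{equation}
Suppose that $\theta_i$ is admissible. Then $0\le H_i\le h\le1$, so $0\le\theta_{i+1}\le1$. When $x$ moves to the right, the set of competitors $w$ grows and $x^+$ does not move left. Neither changes along a segment in $S$. Since $H_i$ and $h$ are continuous outside $S$, we may restrict to competitors with $x_1-w_1$ rational. As $x\mapsto x_1^+$ is upper semicontinuous, $\theta_{i+1}$ is Borel. Thus $\theta_{i+1}$ is admissible.

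By induction the sequence $\theta_i$ is nondecreasing. Its limit $\theta$ is admissible, and $H_i$ increases to $H=P_S\theta$. It suffices to prove, for every $i$, that
\[
Z_i(x,y):=H_i(x)-H(y)-\chi(x,y)\big(h(x)-h(y)\big)\le0\qquad\text{for }x\prec y .
\]

2. \emph{It is enough to consider pairs with a point in $S$.} Start $B$ at $x$, and let $\tilde B$ be its reflection in the hyperplane that bisects $[x,y]$. Then $\tilde B$ is a Brownian motion started at $y$. Let $T$ be the first time at which $B=\tilde B$, or $B\in S$, or $\tilde B\in S$. This time is almost surely finite. Since $\chi(B_t,\tilde B_t)=\chi(x,y)$ for all $t$, (P1) gives
\[
Z_i(x,y)=\E\big[e^{-m^2T}Z_i(B_T,\tilde B_T)\big].
\]
If $B_T=\tilde B_T$, then $Z_i(B_T,\tilde B_T)=(H_i-H)(B_T)\le0$. Otherwise $B_T\prec\tilde B_T$, and one of the two points lies in $S$.

3. \emph{The case $y\in S$.} If also $x\in S$, then $Z_i(x,y)=\theta_i(x)-\theta(y)\le0$. If $x\notin S$, then $x$ is a competitor for $\theta_{i+1}(y)$, and $\chi(x,y)\le\chi(x,y^+)$. Hence
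\[
Z_i(x,y)=H_i(x)+\chi(x,y)\big(1-h(x)\big)-\theta(y)\le\theta_{i+1}(y)-\theta(y)\le0 .
\]

4. \emph{The case $x\in S$, $y\notin S$.} Here
\[
Z_i(x,y)=\theta_i(x)-H(y)-\chi(x,y)\big(1-h(y)\big),
\]
which is nonpositive for $i=0$. Let $i\ge1$, and assume that $Z_{i-1}\le0$ for all pairs. Let $w\prec x$ with $w\notin S$. Since $x^+\prec y$, we have $\chi(w,x^+)\le\chi(w,y)\le\chi(x,y)$. As $h\le1$, it follows that
\begin{align*}
&H_{i-1}(w)+\chi(w,x^+)\big(1-h(w)\big)-H(y)-\chi(x,y)\big(1-h(y)\big)\\
&\qquad\le H_{i-1}(w)-H(y)-\chi(w,y)\big(h(w)-h(y)\big)=Z_{i-1}(w,y)\le0 .
\end{align*}
Taking the supremum over $w$ gives $Z_i(x,y)\le0$. With Steps 2 and 3, this closes the induction.
\end{proof}

\begin{lemma}\label{lem:rep}
If $\rho$ is a flock density, then $\D[G_m\star\rho]\ge0$.
\end{lemma}

\begin{proof}
Let $F=G_m\star\rho$, so that $\psi=b\,G_m\star u-cF$. The first two steps slice $F$ into equilibrium potentials of compact sets, by the classical device of taking the reduced function of $F-s$. The last two steps treat each slice.

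1. \emph{An obstacle problem.} For $s>0$, let $\rho_s$ minimize
\[
\int\sigma\,(G_m\star\sigma-2F+2s)\,dx\qquad\text{over }\{\sigma\in L^2:\ 0\le\sigma\le\rho\}.
\]
This set is closed, convex and bounded in $L^2$, and the functional is convex and continuous on it, so a minimizer exists. Put $F_s=G_m\star\rho_s$ and $\omega=F_s-F+s$. These functions are $C^1$. By minimality, $\rho_s=0$ a.e. on $\{\omega>0\}$ and $\rho_s=\rho$ a.e. on $\{\omega<0\}$. Also $\rho_s=\rho=0$ a.e. on $\{\nabla\psi\ne0\}$.

Thus $L\omega=m^2s>0$ in the open set $\{\omega<0\}\cup\{\nabla\psi\neq0\}$, and $\omega$ has no nonpositive minimum there. Since $\omega\to s$ at infinity, we conclude that $\omega\ge0$, and that
\[
S_s:=\{\omega=0\}\quad\text{is a compact subset of }\{\nabla\psi=0\}.
\]
Outside $S_s$ we have $\rho_s=0$ a.e. On $S_s$ we have $\nabla\omega=\nabla\psi=0$, and therefore
\begin{equation}\label{eq:contact}
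c\,\partial_1F_s=b\,G_m\star\partial_1u\qquad\text{on }S_s .
\end{equation}

2. \emph{Slicing.} Let $h_s=P_{S_s}1$ and $F_0=F$. By (P2), $F_s=P_{S_s}(F-s)$ for $s>0$. By (P3), for $s>0$ and $s'\ge0$,
\[
F_{s'}\ge P_{S_s}F_{s'}\ge P_{S_s}(F-s')=F_s+(s-s')h_s .
\]
For $\varepsilon>0$ and $i\ge1$ this gives
$F_{i\varepsilon}-F_{(i+1)\varepsilon}\le\varepsilon h_{i\varepsilon}\le F_{(i-1)\varepsilon}-F_{i\varepsilon}$.
If $s>\max F$, then $S_s$ is empty and $F_s=h_s=0$. Summing over $i$, we get
\[
F-\varepsilon\le F_\varepsilon\le\varepsilon\sum_{i\ge1}h_{i\varepsilon}\le F,
\]
where the sum is finite. It therefore suffices to show that $\D[h_s]\ge0$ for each $s>0$. From now on we write $S=S_s$.

3. \emph{The derivative $\partial_1\rho_s$ is a measure.} The function $\partial_1F_s$ is bounded and continuous, and $L\partial_1F_s=0$ outside $S$. By (P2) and \eqref{eq:contact}, $c\,\partial_1F_s=b\,P_S(G_m\star\partial_1u)$ on $\R^n$. For $\varphi\in C_c^\infty$ we have $\varphi=G_m\star L\varphi$, so (P4) yields
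\[
c\,\langle\partial_1\rho_s,\varphi\rangle=c\int\partial_1F_s\,L\varphi
=b\int P_S(G_m\star\partial_1u)\,L\varphi=b\int\partial_1u\;P_S\varphi .
\]
As $\partial_1u\in L^1$, the distribution $\partial_1\rho_s$ is a finite signed measure on $S$. By a monotone class argument,
\begin{equation}\label{eq:bal}
c\int_S\theta\,d(\partial_1\rho_s)=b\int\partial_1u\;P_S\theta\qquad\text{for all bounded Borel }\theta .
\end{equation}

4. \emph{The left side of \eqref{eq:bal} vanishes for admissible $\theta$.} For almost every $x'$, the function $f=\rho_s(\cdot,x')$ has bounded variation, and $\partial_1\rho_s$ is the integral over $x'$ of the measures $Df$; see \cite[Section 3.11]{AFP}. For almost every $x'$, moreover, $f=0$ a.e. outside the compact section $S'=\{t:(t,x')\in S\}$. By the layer cake formula, it is enough to check on such a line that $Df(I)=0$ for every nonempty superlevel set $I\subset S'$ of $\theta(\cdot,x')$.

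Let $t=\inf I$. Since $\theta$ is nondecreasing, $I$ equals $S'\cap[t,\infty)$ or $S'\cap(t,\infty)$. Since $\theta$ is constant on segments, $I$ is a union of components of $S'$. If $t\in I$, then $t$ is the left endpoint of its component. The open complement of $S'$ then accumulates at $t$ from the left, so $f(t-)=0$ and $Df(I)=-f(t-)=0$. If $t\notin I$, then $t$ is the right endpoint of its component, and in the same way $Df(I)=-f(t+)=0$.

Now take $\theta$ and $H=P_S\theta$ from Lemma \ref{lem:coupling}. By \eqref{eq:twopoint}, \eqref{eq:area} and \eqref{eq:bal},
\[
\D[h_s]\ge\int\big(H(x)-H(\bar x)\big)\,d\pi(x)=\int H\,\partial_1u\,dx=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
By \eqref{eq:balance} and Lemmas \ref{lem:attr} and \ref{lem:rep}, $\D[G_m\star u]=0$. The first axis can be chosen arbitrarily. So for every unit vector $e$, the function $u$ is symmetric about a hyperplane $\{x\cdot e=\lambda_e\}$ and nonincreasing away from it in the directions $\pm e$. Translate so that $\lambda_e=0$ for the coordinate vectors. Then $u$ is even, and hence also symmetric about $\{x\cdot e=-\lambda_e\}$. If $\lambda_e\neq0$, then $u$ is periodic in the direction $e$, which is impossible. Thus $\lambda_e=0$ for all $e$, and the theorem follows.
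\end{proof}

\section{Existence and uniqueness of flock profiles in all dimensions}

We now assume $A>0$ and solve the radial problem. The whole analysis rests on one observation. If $\Theta$ is a radial solution of $\Delta\Theta=\eta\Theta$, then $f=-\Theta/\Theta'$ solves the Riccati equation
\begin{equation}\label{eq:riccati}
f'=-1+\frac{n-1}{r}f+\eta f^2 .
\end{equation}
By Appendix A, $q_\kappa=-G_\kappa/G_\kappa'$, and $z=-\Phi/\Phi'$ with $\Phi(r)=r^{-\nu}J_\nu(ar)$. So \eqref{eq:riccati} holds for $q_\kappa$ with $\eta=\kappa^2$, and for $z$ with $\eta=-A$. Put
\[
X=m^2q_m,\qquad Y=k^2q_k,\qquad\text{so that}\qquad Q=\frac{X-\gamma Y}{cA}.
\]

\begin{lemma}\label{lem:root}
We have $q_k>q_m$ and $X>Y$ on $(0,\infty)$. The function $z-Q$ has exactly one zero in $(0,j_*/a)$.
\end{lemma}

\begin{proof}
Since $q_\kappa\to1/\kappa$ at infinity, both $q_k-q_m$ and $X-Y$ are positive for large $r$. By \eqref{eq:riccati}, their derivatives at a zero would be $-bq_k^2$ and $-b$ respectively. Both are negative, so neither function has a largest zero. Hence neither has a zero.

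At a point where $z=Q$, equation \eqref{eq:riccati} gives
\[
(z-Q)'=-AQ^2-\frac{X^2-\gamma Y^2}{cA}
=-\frac{(X-\gamma Y)^2+c(X^2-\gamma Y^2)}{c^2A}
=-\frac{\gamma(X-Y)^2}{c^2A}<0 .
\]
So there is at most one zero in $(0,j_*/a)$. There is at least one, because $Q$ is bounded, while $z\to+\infty$ as $r\downarrow0$ and $z\to-\infty$ as $r\uparrow j_*/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $A>0$]
In the first two steps, $\rho$ is a flock density, translated as in Theorem \ref{thm:sym}. Then $\rho=(k^2-\Delta)u$ and $\psi$ are radial, and $u'\le0$.

1. \emph{There is $R>0$ such that $\psi'=0$ on $[0,R]$ and $\psi'<0$ on $(R,\infty)$.} The function $p=-\psi'$ is continuous and vanishes at $0$ and at infinity. On $\{p\ne0\}$ we have $\rho=0$, so $u$ and $v$ solve linear ordinary differential equations, and
\[
-p''-\frac{n-1}{r}p'+\Big(m^2+\frac{n-1}{r^2}\Big)p=-bu'\ge0 .
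\]
Thus $p$ has no negative minimum, and $p\ge0$.

Suppose that a component of $\{p>0\}$ has a finite right endpoint $r_0$. Hopf's lemma gives $p'(r_0-)<0$. On this component $p'+\frac{n-1}{r}p=g$, so $g(r_0)<0$. By \eqref{eq:rho} and $\rho\geq0$, the density vanishes a.e. near $r_0$. Hence $p$ is smooth across $r_0$ and changes sign there, a contradiction. The set $\{p>0\}$ is nonempty because $\psi>0$ and $\psi\to0$. So it equals $(R,\infty)$, and $R>0$ because $\rho\ne0$.

2. \emph{Uniqueness.} Let $d$ be the value of $\psi$ on $B(0,R)$. In this ball, \eqref{eq:rho} reads $c\rho=bu-m^2d$, whence $\Delta u+Au=m^2d/c$. Therefore, for some $\lambda\in\R$,
\begin{equation}\label{eq:inside}
u=\lambda\Phi+\frac{m^2d}{cA},\qquad v=u-d,\qquad
\rho=\frac{b}{c}\lambda\Phi+\frac{k^2m^2d}{cA}\qquad\text{in }B(0,R).
\end{equation}
Outside the ball, $u$ and $v$ are positive multiples of $G_k$ and $G_m$. Hence $\zeta:=-u'(R)=-v'(R)$ is positive, and
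\begin{equation}\label{eq:match}
u(R)=q_k(R)\zeta,\qquad v(R)=q_m(R)\zeta,\qquad d=\big(q_k(R)-q_m(R)\big)\zeta .
\end{equation}
The derivative $u'=-\lambda ar^{-\nu}J_{\nu+1}(ar)$ is nonpositive on $(0,R)$ and negative at $R$. This forces $\lambda>0$ and $aR<j_*$. Since $\lambda\Phi(R)=z(R)\zeta$, comparing \eqref{eq:inside} and \eqref{eq:match} gives
\[
z(R)=q_k(R)-\frac{m^2}{cA}\big(q_k(R)-q_m(R)\big)=Q(R).
\]
So $R$ is the root from Lemma \ref{lem:root}. As $\zeta=\lambda aR^{-\nu}J_{\nu+1}(aR)$, the density has the form \eqref{eq:profile}, with \eqref{eq:ratio}.

3. \emph{Existence.} Let $R$ be that root and let $\lambda>0$. Put $\zeta=-\lambda\Phi'(R)>0$ and $d=(q_k(R)-q_m(R))\zeta>0$. Define $u,v,\rho$ in $B(0,R)$ by \eqref{eq:inside}, and set $\rho=0$ outside. Because $z(R)=Q(R)$, the relations \eqref{eq:match} hold. So $u$ and $v$ extend to $C^1$ functions that are multiples of $G_k$ and $G_m$ outside the ball.

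In the ball, $(k^2-\Delta)u=\rho=(bu-m^2d)/c$ and $Lv=bu+\rho-m^2d=\gamma\rho$. These equations for $u$ and $v$ also hold outside, and hence on $\R^n$ in the sense of distributions. Thus $u=G_k\star\rho$, $v=\gamma G_m\star\rho$, and $W\star\rho=-d$ in the ball. Finally, $\rho$ decreases on $[0,R]$ because $aR<j_*$, and
\[
c\rho(R-)=m^2v(R)-k^2u(R)=\big(X(R)-Y(R)\big)\zeta>0 .
\]
Choosing $\lambda$ so that the mass is one completes the proof.
\end{proof}

\section{Further properties of flocks for the Quasi-Morse potential}

We first complete the phase diagram. The existence of flock profiles with $\ell>1$ was pointed out in \cite[Section 5]{CHM}.

\begin{prop}\label{prop:all}
Let $n\ge1$ and $C,\ell,k>0$, with $(C,\ell)\neq(1,1)$ so that $W\not\equiv0$. A flock density exists if and only if
\[
(C\ell^{n-2}-1)(1-C\ell^n)>0,
\]
and it is then unique up to translation.
\end{prop}

\begin{proof}
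Replacing $(C,\ell,k)$ by $(1/C,1/\ell,k/\ell)$ replaces $W$ by $-W/\gamma$. This changes neither the flock densities nor the stated condition. In view of Theorem \ref{thm:main}, it remains to exclude flock densities when $m\ge k$ and $\gamma\le1$, with at least one inequality strict.

Let $\rho$ be one. If $\gamma<1$, then \eqref{eq:rho} still holds and gives $|c|\rho\le k^2u$. If $\gamma=1$, it gives $g=0$ a.e. on $\{\rho>0\}$. Applying \eqref{eq:APR} to $\Delta g=m^4v-k^4u-b\rho$, we then get $b\rho\le m^4v$. In both cases $\rho$ is bounded, by iteration as in Lemma \ref{lem:basic}. Since $e^{-k^2t}>\gamma e^{-m^2t}$ for $t>0$, formula \eqref{eq:G} shows that $U'>0$. Hence
\[
0=\int\rho\,\chi(x_1)\,\partial_1W\star\rho\,dx
=\frac12\iint\big(\chi(x_1)-\chi(y_1)\big)\,\partial_1W(x-y)\,\rho(x)\rho(y)\,dx\,dy>0,
\]
a contradiction.
\end{proof}

We return to the biologically relevant regime. Following \cite{BCLR}, a probability measure of finite energy is a \emph{local minimizer} if it minimizes $E$ in a neighbourhood for the $\infty$-Wasserstein distance $d_\infty$.

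\begin{theorem}\label{thm:min}
If $A>0$, the local minimizers and the global minimizers of $E$ among all probability measures are exactly the translates of $\rho_*$. If $A\le0$, there is no local minimizer.
\end{theorem}

\begin{proof}
1. \emph{Every local minimizer $\rho$ is a flock density.} Both $\int u\,d\rho$ and $\int v\,d\rho$ are finite, since $G_k\le2G_m+\text{const}$ and $W\ge\frac c2G_m-\text{const}$. Let $\sigma$ be a probability measure supported in a small ball about the origin, and let $\rho'$ be the restriction of $\rho$ to a Borel set. For $0\le t\le1$, the measure $\rho+t(\sigma\star\rho'-\rho')$ is $d_\infty$-close to $\rho$. Its energy is a quadratic polynomial in $t$, whose coefficients are finite by the Cauchy--Schwarz inequality for the positive definite kernels $G_k$ and $G_m$. The derivative at $t=0$ is nonnegative for every choice of $\rho'$. Hence
\begin{equation}\label{eq:EL}
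\int\psi(x+y)\,d\sigma(y)\le\psi(x)\qquad\text{for $\rho$-a.e. }x .
\end{equation}

Take for $\sigma$ the uniform measure on the sphere of small radius $r=2^{-i}$. Let $\Gamma_r$ be the Green function of $-\Delta$ in $B(0,r)$ with pole at the origin, extended by zero. By the Poisson--Jensen formula and \eqref{eq:pde}, inequality \eqref{eq:EL} becomes
\[
c\,\Gamma_r\star\rho(x)\le\Gamma_r\star g(x)\le m^2\,\Gamma_r\star v(x).
\]
Since $Lv\ge0$, the means of $v$ over spheres about $x$ of sufficiently small radius are at most $2v(x)$. Also $\int\Gamma_r=r^2/2n$, and $\Gamma_r\ge\text{const}\cdot r^{2-n}$ on $B(0,r/2)$. Therefore
\[
\rho\big(B(x,r/2)\big)\le\text{const}\cdot v(x)\,r^n\qquad\text{for $\rho$-a.e. $x$ and all small $r=2^{-i}$}.
\]
A singular measure has infinite density at almost all of its own points, and $v<\infty$ $\rho$-a.e. So $\rho$ is absolutely continuous.

Next take for $\sigma$ the point masses at $\pm2^{-i}$ times a coordinate vector. Since $\psi\in W^{1,1}$, its difference quotients converge a.e. along a subsequence. Then \eqref{eq:EL} gives $\nabla\psi=0$ a.e. on $\{\rho>0\}$.

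2. \emph{Conclusion.} By Theorem \ref{thm:main}, a local minimizer can exist only for $A>0$, and it must be a translate of $\rho_*$. For a radial, lower semicontinuous, locally integrable potential that vanishes at infinity, a global minimizer exists as soon as some probability measure has nonpositive energy \cite[Theorem 3.2]{SST}. Since $E[\rho_*]<0$, this applies when $A>0$. A global minimizer is a local one, so $\rho_*$ is a global minimizer.
\end{proof}

Finally we consider the dynamics. By a \emph{solution} of \eqref{eq:aggr} we mean a weakly continuous family $\rho(t)$, $t\ge0$, of probability densities that is bounded on $[0,T]\times\R^n$ for each $T$ and satisfies \eqref{eq:aggr} in the sense of distributions. The velocity $\nabla\psi$ is then bounded and continuous. In $x$ it is log-Lipschitz and of Sobolev class, and its divergence $c\rho-g$ is bounded on finite time intervals. By \cite{DL}, $\rho$ is transported by the flow of $\nabla\psi$, and
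\begin{equation}\label{eq:char}
\dot\rho=\rho\,(g-c\rho)\qquad\text{along almost every trajectory.}
\end{equation}

\begin{theorem}\label{thm:dyn}
Let $A>0$ and let $\rho$ be a solution of \eqref{eq:aggr}.
\begin{enumerate}
\item[(a)] The solution is bounded uniformly in time. If $t_i\to\infty$ and $x_i\in\R^n$, then every weak-$*$ limit point of $\rho(t_i,\cdot+x_i)$ in $L^\infty$ has the form $M\rho_*(\cdot-x_0)$ with $0\le M\le1$.
\item[(b)] For all $R_0>R$ and $\Lambda>0$ there is $\delta>0$ with the following property. Suppose that $\rho(0)\le\Lambda$, that $\rho(0)$ has centre of mass $0$ and support in the open ball $B(0,R_0)$, and that $E[\rho(0)]<E[\rho_*]+\delta$. Then the support remains in $B(0,R_0)$, and $\rho(t)\to\rho_*$ weakly-$*$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Split $G_m$ into a part with small $L^1$ norm and a bounded part. This gives $g\le m^2v\le\frac c2\|\rho(t)\|_\infty+C_0$, where $C_0$ depends only on $W$. If $\Lambda_T$ is the supremum of $\rho$ up to time $T$, then \eqref{eq:char} yields $\Lambda_T\le\max\{\|\rho(0)\|_\infty,\Lambda_T/2+C_0/c\}$. Hence
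\begin{equation}\label{eq:Linf}
\|\rho(t)\|_\infty\le\max\{\|\rho(0)\|_\infty,\,2C_0/c\}\qquad\text{for all }t .
\end{equation}

The energy is a bounded quadratic form on $H^{-1}$, and $t\mapsto\rho(t)$ is Lipschitz into $H^{-1}$. So $\frac{d}{dt}E=-\int\rho|\nabla\psi|^2$ for a.e. $t$. As $E$ is bounded below, this dissipation is integrable in time. Choose $t_i'\in[t_i,t_i+1]$ along which it tends to zero. By \eqref{eq:Linf} and the Cauchy--Schwarz inequality, $\|\rho(t_i')-\rho(t_i)\|_{H^{-1}}\to0$, so we may replace $t_i$ by $t_i'$.

Since $\nabla W\in L^1$, weak-$*$ convergence of the densities implies locally uniform convergence of the velocities. Any limit point $\rho_\infty$ thus satisfies $\int\rho_\infty|\nabla W\star\rho_\infty|^2=0$, and its mass $M$ is at most one. If $M>0$, Theorem \ref{thm:main} applies to $\rho_\infty/M$.

(b) Let $\mathcal K$ be the set of probability densities with centre of mass $0$ and support in $\overline{B(0,R_0)}$ that are bounded by $\max\{\Lambda,2C_0/c,\|\rho_*\|_\infty\}$. It is weak-$*$ compact. On $\mathcal K$, the energy is continuous, and so is the velocity field as an element of $C(\overline{B(0,R_0)};\R^n)$. By Theorem \ref{thm:min}, $\rho_*$ is the only minimizer of $E$ in $\mathcal K$. By Step 1 in Section 4, its velocity field points strictly inward on the sphere $|x|=R_0$. By compactness, there is $\delta>0$ such that the same holds for every element of $\mathcal K$ with energy below $E[\rho_*]+\delta$.

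The centre of mass is conserved and the energy does not increase. If the support reached the sphere at a first time, then the trajectory touching the sphere would be moving strictly inward at that time, which is impossible. So $\rho(t)\in\mathcal K$ for all $t$. Every limit point has mass one and centre of mass $0$, and equals $\rho_*$ by (a).
\end{proof}

\section{Conclusion}

The stationary probability densities of the Quasi-Morse models are now known in all dimensions and for all parameters. There is one up to translation when $1$ lies strictly between $C\ell^{n-2}$ and $C\ell^n$, and there is none otherwise, apart from the trivial case $W\equiv0$. This settles the two-dimensional uniqueness question of \cite{CHM} and removes the assumptions of symmetry, continuity and compact support. In the biologically relevant regime, the explicit profile is also the only energy minimizer, local or global.

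Our results on the dynamics are less complete. Theorem \ref{thm:dyn} identifies all local limits of solutions, but for data far from $\rho_*$ we have not excluded that mass escapes to infinity or splits into flocks that drift apart. We have also not treated stability for the continuum version of \eqref{eq:particles}; for the particle system, see \cite{CHM2}. The symmetry proof uses that the repulsive kernel is the Green function of a second-order operator, so it does not cover the Morse potential itself when $n\ge2$.

\appendix

\section{Bessel functions}

The following facts hold for $\nu\ge-\frac12$; see \cite{Watson}. First,
\[
\frac{d}{dx}\big(x^{-\nu}J_\nu(x)\big)=-x^{-\nu}J_{\nu+1}(x),\qquad
\frac{d}{dx}\big(x^{-\nu}K_\nu(x)\big)=-x^{-\nu}K_{\nu+1}(x).
\]
The radial solutions of $\Delta\Theta=-a^2\Theta$ that are regular at the origin are the multiples of $r^{-\nu}J_\nu(ar)$. The radial solutions of $\Delta\Theta=\kappa^2\Theta$ outside a ball that vanish at infinity are the multiples of $r^{-\nu}K_\nu(\kappa r)$.

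As $x\downarrow0$, $J_\nu(x)/J_{\nu+1}(x)\sim2(\nu+1)/x$. The function $J_{\nu+1}$ is positive on $(0,j_*)$, and $J_\nu(j_*)=J_{\nu+1}'(j_*)<0$. Finally, $0<K_\nu\le K_{\nu+1}$, and $K_\nu(x)/K_{\nu+1}(x)\to1$ as $x\to\infty$.

\section{Brownian motion stopped on a compact set}

Let $S$ be compact, $\tau=\inf\{t\ge0:B_t\in S\}$, and $P_S\varphi(x)=\E_x[e^{-m^2\tau}\varphi(B_\tau)]$, where the integrand is zero on $\{\tau=\infty\}$. No regularity of $S$ is needed for the following properties; see \cite{CZ} for background.

\begin{enumerate}
\item[(P1)] $P_S\varphi=\varphi$ on $S$, and $P_S\varphi$ is smooth outside $S$. For every stopping time $T\le\tau$, we have $P_S\varphi(x)=\E_x[e^{-m^2T}P_S\varphi(B_T)]$.
\item[(P2)] If $f$ is bounded and continuous on $\R^n$ and $Lf=0$ outside $S$, then $f=P_Sf$.
\item[(P3)] If $f\ge0$ is bounded, then $P_S(G_m\star f)\le G_m\star f$.
\item[(P4)] If $f_1,f_2\in L^1\cap L^\infty$, then $\int f_1\,P_S(G_m\star f_2)=\int f_2\,P_S(G_m\star f_1)$.
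\end{enumerate}

The identity in (P1) is the strong Markov property. Property (P2) holds because $e^{-m^2(t\wedge\tau)}f(B_{t\wedge\tau})$ is a bounded martingale. Properties (P3) and (P4) follow from
\[
G_m\star f(x)-P_S(G_m\star f)(x)=\E_x\int_0^\tau e^{-m^2t}f(B_t)\,dt
\]
and the symmetry of the transition density of Brownian motion killed on leaving the open set $\R^n\setminus S$.

\end{document}
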